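\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\zzf{{\bf Z}}
\def\eef{{\bf E}}
\def\ac{{\cal A}}
\def\dc{{\cal D}}
\def\hc{{\cal H}}
\def\qc{{\cal Q}}
\def\uc{{\cal U}}
\def\cov{{\rm Cov}}
\def\ve{{\sf e}}
\def\vn{{\sf n}}
\def\vw{{\sf w}}
\def\vs{{\sf s}}
\def\eps{\varepsilon}

\begin{document}

\title{Ergodicity of the HPP lattice gas on infinite cylinders,\\
and in the plane with vacant diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a stream of independent states moving to the right along $\zzf$ cross a
stream moving to the left, each crossing being governed by a fixed
measure-preserving bijection. We prove that the time evolution is a
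Kolmogorov automorphism whenever some state of positive probability is
neither created nor altered by the crossings. Nothing else is assumed about
the interaction.

This criterion applies to the deterministic lattice gas of Hardy, Pomeau and
de Pazzis. On an infinite diagonal cylinder of any width, every Bernoulli
equilibrium has the Kolmogorov property, and time correlations decay at least
like $t^{-1/4}$. In the plane, the Kolmogorov property holds once an
arbitrarily small random proportion of the moving diagonals is emptied, and
time averages converge to the Bernoulli averages even if this proportion
tends to zero, provided that it is large compared with $1/t$.
\end{abstract}

\begin{flushleft}
{\it Mathematics Subject Classification}: 37A60, 37A25, 37B15, 82C20.\\
{\it Keywords}: lattice gas, reversible cellular automaton, ergodicity,
Kolmogorov property, decay of correlations.
\end{flushleft}

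\section*{Introduction}

Let $\Lambda$ be either the plane $\zzf^2$ or the diagonal cylinder
$\Lambda_L=\zzf^2/\zzf(L,-L)$, where $L\ge1$. Consider the four velocities
$$\ve=(1,0),\quad \vn=(0,1),\quad \vw=(-1,0),\quad \vs=(0,-1).$$
A configuration of the HPP gas is an element $\omega$ of
$\{0,1\}^{\Lambda\times\{\ve,\vn,\vw,\vs\}}$, where $\omega(x,c)=1$ means
that the site $x$ holds a particle of velocity $c$. One step $F$ of the
evolution consists of two operations.
\begin{itemize}
\item Collision: at each site where the set of occupied velocities is exactly
$\{\ve,\vw\}$ or exactly $\{\vn,\vs\}$, this set is replaced by the other one.
\item Streaming: each particle jumps from $x$ to $x+c$, where $c$ is its
velocity.
\end{itemize}
The map $F$ is a homeomorphism, and it commutes with the translation $\tau$
given by $(\tau\omega)(x,c)=\omega(x+(0,1),c)$. A function of $\omega$ is
called local if it depends on finitely many coordinates.

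A {\it Bernoulli equilibrium} is a probability $\mu$ under which the
$\omega(x,c)$ are independent, with means $p_c\in(0,1)$ such that
\begin{equation}\label{balance}
\frac{p_\ve}{1-p_\ve}\,\frac{p_\vw}{1-p_\vw}
=\frac{p_\vn}{1-p_\vn}\,\frac{p_\vs}{1-p_\vs}.
\end{equation}
Condition (\ref{balance}) gives the same weight to the two states exchanged
by a collision, so $F$ preserves $\mu$.

Hardy, Pomeau and de Pazzis introduced this gas in 1973 as a simple
deterministic model of a fluid, and its ergodic and mixing properties in
infinite volume are already discussed in their first
papers~\cite{HPP73,HPP76}. We know of no proof that the time evolution is
ergodic, either in the plane or on cylinders of general width. The classical
infinite systems for which ergodicity is established, such as the ideal
gas~\cite{VS} and the hard rods~\cite{Sinai,AGL}, have an explicitly solvable
motion. No such solution is expected here: Moore and Nordahl~\cite{MN} showed
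that the planar HPP gas can simulate arbitrary Boolean circuits.

We settle the question on all diagonal cylinders, without solving the motion.
The proof rests on a general criterion for {\it two-stream gases}. These are
systems on $\zzf$ in which states moving to the right at unit speed interact
with states moving to the left at unit speed. We call {\it vacuum} a state of
positive probability which the interaction neither creates nor alters. Precise
definitions are given in Section~\ref{general}.

\medskip
\noindent{\bf Theorem~\ref{criterion} (Sufficient condition for the Kolmogorov
property)}

{\it Let $F$ be a two-stream gas having a vacuum, and let $\tau$ be the shift.
Then $\tau^zF^t$ is a Kolmogorov automorphism for all integers $|z|<t$. In
particular, so is $F$.}

\medskip
The HPP gas is a two-stream gas in the variable $z=x_1+x_2$. The particles of
velocities $\ve$ and $\vn$ lying on the diagonal $\{x_1+x_2=z\}$ form a state
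moving to the right, and collisions do not change their number. We say that
the diagonal is {\it vacant} if this number is zero. On a cylinder, this event
has positive probability.

\begin{theo}\label{cylinder} {\bf (Kolmogorov property on cylinders)}

Let $L\ge1$ and let $\mu$ be a Bernoulli equilibrium on $\Lambda_L$.
\begin{enumerate}
\item The evolution $F$ is a Kolmogorov automorphism for $\mu$; hence it is
ergodic and mixing of all orders. The same holds for $\tau^zF^t$ whenever
$|z|<t$, whereas $\tau^{\pm t}F^t$ is not ergodic.
\item For all local functions $g,h$, there is a constant $C$ such that
$$|\cov_\mu(g,h\circ\tau^zF^t)|\le C\,(t-|z|)^{-1/4}
\quad\text{whenever } |z|<t.$$
\end{enumerate}
\end{theo}

In the plane, a Bernoulli equilibrium $\mu$ has no vacant diagonal. Given
$\eps\in(0,1)$, draw a configuration according to $\mu$, select each diagonal
independently with probability $\eps$, and remove the particles of velocities
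$\ve$ and $\vn$ from the selected diagonals. Call $\mu_\eps$ the resulting
law. This operation is performed once, at time $0$; the evolution remains the
deterministic map $F$.

\begin{theo}\label{plane} {\bf (Kolmogorov states in the plane)}

For every $\eps\in(0,1)$, the probability $\mu_\eps$ is invariant under $F$
and under translations, and $F$ is a Kolmogorov automorphism for $\mu_\eps$.
Consequently, the planar HPP gas is topologically mixing.
\end{theo}

\begin{theo}\label{averages} {\bf (Time averages with few vacant diagonals)}

Let $g,h$ be local functions in the plane. Uniformly in $\eps\in(0,1)$,
$$\frac1t\sum_{s=0}^{t-1}|\cov_{\mu_\eps}(g,h\circ F^s)|\to0
\quad\text{as }\eps t\to+\infty.$$
In particular, if $\eps\to0$ and $\eps t\to+\infty$, then
$$\Big\|\frac1t\sum_{s=0}^{t-1}h\circ F^s-\int h\,d\mu\Big\|_{L^2(\mu_\eps)}
\to0.$$
\end{theo}

Only $2t+O(1)$ diagonals can influence $h$ before time $t$. Thus time averages
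approach the Bernoulli averages as soon as the mean number of vacant diagonals
among these tends to infinity, however slowly. We do not reach the case where
there are none: {\it the ergodicity of $\mu$ itself in the whole plane is not
proved here}.

The proofs combine three observations.

\paragraph{A Markov property across light rays.}
Follow one right-moving state through space-time, and record the left-moving
states that it meets. This record $Y$ is a sequence of independent variables,
and the two sides of the ray are conditionally independent given $Y$. For a
motionless observer, the remote past lies on one side and the remote future on
the other. Hence every event of zero entropy can be read from $Y$.

\paragraph{Identification of the dynamics on an event of positive
probability.}
The records along two consecutive rays are in general related in a very
complicated way. If the first ray is vacant, however, the relation is a free
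motion. Since vacancy has positive probability and is independent of $Y$, this
single case determines how time acts on the events of zero entropy: it acts as
a Bernoulli shift does. These events are therefore trivial.

\paragraph{Deletion of transparent rays.}
On a cylinder, a suitable block of vacant rays has no effect at all on what it
crosses. Deleting such blocks moves the observer by a random amount of order
$\sqrt t$, independent of the remaining gas. Bessel's inequality turns this
uncertainty into the rate $t^{-1/4}$.

\subsection*{Outline of the article}

In the first section, we define two-stream gases and prove the Markov
property. The second section deduces the criterion for the Kolmogorov
property.

The third section contains two estimates on correlations:
\begin{itemize}
\item a bound in quadratic mean, valid for every gas having a vacuum, with an
explicit dependence on the probability of the vacuum;
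\item the pointwise bound, valid for finite state spaces when both streams
have a vacuum.
\end{itemize}

In the fourth section, we return to the HPP gas and prove
Theorems~\ref{cylinder}, \ref{plane} and~\ref{averages}. The last section
compares our tools with earlier ones.

\section{General results}\label{general}

\subsection{Two-stream gases}

Let $(A,\alpha)$ and $(B,\beta)$ be standard Borel probability spaces, and let
$R=(R_1,R_2)$ be a Borel bijection of $A\times B$ preserving
$\alpha\otimes\beta$. We equip $(A\times B)^\zzf$ with the probability
$P=(\alpha\otimes\beta)^{\otimes\zzf}$ and with the shift
$(\tau x)_z=x_{z+1}$.

\begin{defi} {\bf (Two-stream gas)}

The two-stream gas with rule $R$ is the transformation $F$ of
$(A\times B)^\zzf$ given by
$$(Fx)_z=\big(R_1(x_{z-1}),R_2(x_{z+1})\big).$$
\end{defi}

One applies $R$ at every site, and then shifts the first components to the
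right and the second ones to the left. So $F$ is a bijection which preserves
$P$ and commutes with $\tau$.

\begin{defi} {\bf (Vacuum)}

A vacuum is a point $o\in A$ such that $\eps=\alpha(\{o\})>0$ and $R$ maps
$\{o\}\times B$ onto itself. We then write
$$R(o,b)=(o,Sb),$$
where $S$ is a Borel bijection of $B$ preserving $\beta$. The vacuum is called
transparent if $S$ is the identity. A vacuum $o'\in B$ of the second stream is
defined symmetrically, with $R(a,o')=(S'a,o')$.
\end{defi}

Some hypothesis on $R$ is needed for ergodicity: if $(A,\alpha)=(B,\beta)$ and
$R(a,b)=(b,a)$, then $F^2$ is the identity.

\subsection{Light-cone coordinates}

For $(u,v)\in\zzf^2$, define the random variable
$$\xi(u,v)=\big(a(u,v),b(u,v)\big)=(F^{u+v}x)_{v-u}.$$
The definition of $F$ becomes
\begin{equation}\label{recursion}
R\big(a(u,v),b(u,v)\big)=\big(a(u,v+1),b(u+1,v)\big).
\end{equation}
The field $\xi$ generates the same $\sigma$-field as the $x_z$ with $z$ even.
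It is stationary, since the transformation $\theta_{k,l}=\tau^{l-k}F^{k+l}$
satisfies $\xi(u,v)\circ\theta_{k,l}=\xi(u+k,v+l)$. The odd sites carry an
independent copy $\xi\circ\tau$ of this field.

We label the lower side of the unit square $[u,u+1]\times[v,v+1]$ by $a(u,v)$
and its left side by $b(u,v)$. By (\ref{recursion}), the rule $R$ maps these
two labels to those of the upper and right sides. A {\it descending path} is a
path in $\zzf^2$, finite or not, with steps $(1,0)$ and $(0,-1)$. The next
lemma is the usual Burke property, proved by flipping corners as
in~\cite{BCS,CS}.

\begin{lemm}\label{paths} {\bf (Labels along a descending path)}
\begin{enumerate}
\item If two finite descending paths have the same endpoints, the labels of
either path are measurable functions of the labels of the other.
\item The labels along any descending path are independent. Their law is
$\alpha$ on horizontal edges and $\beta$ on vertical edges.
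\end{enumerate}
\end{lemm}

\begin{proof}
Exchanging two consecutive steps of different directions applies $R$ or
$R^{-1}$ to two labels and leaves the others unchanged. Two finite descending
paths with the same endpoints are related by finitely many such exchanges.
This gives point 1.

Let $\Gamma$ be the staircase formed by the left and lower sides of the unit
squares with lower left corners $(u,-u)$, $u\in\zzf$. Its labels are the
components of the $x_z$ with $z$ even, so point 2 holds for $\Gamma$. Since
$R$ preserves $\alpha\otimes\beta$, it holds for every path obtained from
$\Gamma$ by finitely many exchanges. Every finite descending path is part of
such a path, because it can be extended to a descending path from $(-m,m)$ to
$(m,-m)$ for large $m$. The case of infinite paths follows.
\end{proof}

\subsection{The Markov property across a ray}

For $n\in\zzf$, we call {\it ray $n$} the sequence $(a(n,v))_{v\in\zzf}$. The
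left-moving states that it meets form the sequence
$$Y_n=(b(n,v))_{v\in\zzf},$$
whose law is $\beta^{\otimes\zzf}$ by Lemma~\ref{paths}. Set
$$\hc_n^-=\sigma\big(\xi(u,v):u<n,\ v\in\zzf\big),\qquad
\hc_n^+=\sigma\big(\xi(u,v):u\ge n,\ v\in\zzf\big).$$
By (\ref{recursion}), $Y_n$ is measurable for both $\sigma$-fields.

\begin{prop}\label{markov} {\bf (Conditional independence of the two sides)}

The $\sigma$-fields $\hc_n^-$ and $\hc_n^+$ are conditionally independent
given $Y_n$.
\end{prop}

\begin{proof}
By stationarity, we may take $n=0$. Let
$$\uc=\sigma\big(\xi(u,v):u<0\le v\big),\qquad
\dc=\sigma\big(\xi(u,v):v<0\le u\big).$$
If $u<0\le v$, the two edges carrying $\xi(u,v)$ lie on a descending path from
$(-m,m)$ to $(0,0)$, for large $m$. By Lemma~\ref{paths}, $\uc$ is therefore
contained in the $\sigma$-field generated by the part of $\Gamma$ which
precedes the origin. In the same way, $\dc$ is contained in the $\sigma$-field
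generated by the part which follows the origin. Hence $\uc$ and $\dc$ are
independent.

Let $\uc_0=\sigma(b(0,v):v\ge0)$ and $\dc_0=\sigma(b(0,v):v<0)$, so that
$\sigma(Y_0)=\uc_0\vee\dc_0$. Clearly $\dc_0\subset\dc$, and
$\uc_0\subset\uc$ since $b(0,v)=R_2(\xi(-1,v))$. For bounded variables $f$ and
$f'$, measurable for $\uc$ and $\dc$ respectively, independence gives
$$\eef[ff'\mid Y_0]=\eef[f\mid\uc_0]\ \eef[f'\mid\dc_0].$$
So $\uc$ and $\dc$ are conditionally independent given $Y_0$, and it is enough
to check that
$$\hc_0^+\subset\dc\vee\sigma(Y_0),\qquad
\hc_0^-\subset\uc\vee\sigma(Y_0).$$

By (\ref{recursion}), the field on the quadrant $\{u\ge0,v\ge0\}$ is a
function of $Y_0$ and of the variables $a(u,0)=R_1(\xi(u,-1))$, $u\ge0$, which
are $\dc$-measurable. This proves the first inclusion. Using $R^{-1}$, the
field on the quadrant $\{u<0,v<0\}$ is a function of $Y_0$ and of the
variables $a(u,0)$, $u<0$, which are $\uc$-measurable. This proves the second.
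\end{proof}

\subsection{Vacant rays}

Assume that the gas has a vacuum $o$. By (\ref{recursion}), $a(u,v)=o$ if and
only if $a(u,v+1)=o$. Thus a ray either is identically $o$ or never takes this
value. In the first case, we call it {\it vacant}.

For integers $k,l\ge1$, define a transformation $G_{k,l}$ of
$(B^\zzf,\beta^{\otimes\zzf})$ by
$$(G_{k,l}\,y)_v=S^ky_{v+l}.$$

\begin{lemm}\label{vacant} {\bf (Properties of vacant rays)}
\begin{enumerate}
\item The rays $u\ge0$ are vacant independently, each with probability $\eps$,
and the set of those which are vacant is independent of $Y_0$.
\item If the rays $0,\ldots,k-1$ are vacant, then
$Y_0\circ\theta_{k,l}=G_{k,l}(Y_0)$.
\item The transformation $G_{k,l}$ is isomorphic to a Bernoulli shift.
\end{enumerate}
\end{lemm}

\begin{proof}
1. Fix $v_0\in\zzf$. The variables $b(0,v)$, $v\ge v_0$, and $a(u,v_0)$,
$u\ge0$, label a descending path, so they are independent. The ray $u$ is
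vacant exactly when $a(u,v_0)=o$. This proves the statement with
$(b(0,v))_{v\ge v_0}$ in place of $Y_0$. The set of vacant rays does not
depend on $v_0$, so we may let $v_0\to-\infty$.

2. If the ray $u$ is vacant, then $b(u+1,v)=Sb(u,v)$ for every $v$. Hence
$b(k,v+l)=S^kb(0,v+l)$.

3. The bijection $\Phi$ defined by $(\Phi y)_v=S^{k\lfloor v/l\rfloor}y_v$
preserves $\beta^{\otimes\zzf}$ and satisfies
$(\Phi G_{k,l}\,y)_v=(\Phi y)_{v+l}$.
\end{proof}

\section{The Kolmogorov property}

\subsection{Reminders on the Pinsker $\sigma$-field}

Let $T$ be an automorphism of a standard probability space. Its Pinsker
$\sigma$-field $\Pi(T)$ consists of the events $C$ such that the partition
$\{C,C^c\}$ has zero mean entropy under $T$. It is $T$-invariant, and $T$ is a
Kolmogorov automorphism if and only if $\Pi(T)$ is trivial. Equalities and
inclusions are understood modulo null sets.

We use the following classical facts, none of which requires finite entropy
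(see~\cite{RS,Rokhlin}).
\begin{enumerate}
\item[(a)] $\Pi(T^n)=\Pi(T)$ for every integer $n\ne0$.
\item[(b)] If a $\sigma$-field $\ac$ satisfies $T^{-1}\ac\subset\ac$, and if
the $T^n\ac$, $n\ge0$, generate the whole $\sigma$-field, then
$\Pi(T)\subset\ac$.
\item[(c)] Bernoulli shifts are Kolmogorov automorphisms, and so is the direct
product of two Kolmogorov automorphisms. Kolmogorov automorphisms are mixing
of all orders.
\end{enumerate}

\subsection{Location and triviality of the Pinsker $\sigma$-field}

In this subsection, $\theta_{k,l}$ is regarded as acting on the even sites
only, that is, on the $\sigma$-field generated by $\xi$. The first result
holds for every two-stream gas.

\begin{prop}\label{location} {\bf (Events of zero entropy can be read along a
ray)}

For all $k,l\ge1$, one has $\Pi(\theta_{k,l})\subset\sigma(Y_0)$.
\end{prop}

\begin{proof}
Set $T=\theta_{k,l}$ and
$$\qc^+=\sigma\big(\xi(u,v):u\ge0,\ v\ge0\big),\qquad
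\qc^-=\sigma\big(\xi(u,v):u<0,\ v<0\big).$$
For $n\in\zzf$, the $\sigma$-field $T^n\qc^+$ is generated by the $\xi(u,v)$
with $u\ge-nk$ and $v\ge-nl$. Since $k,l\ge1$, fact (b) gives
$\Pi(T)\subset\qc^+\subset\hc_0^+$. Applying it to $T^{-1}$ and using (a), we
also get $\Pi(T)\subset\qc^-\subset\hc_0^-$.

By Proposition~\ref{markov}, an event $C\in\Pi(T)$ is thus conditionally
independent of itself given $Y_0$. So $P[C\mid Y_0]\in\{0,1\}$ almost surely,
which means that $C\in\sigma(Y_0)$.
\end{proof}

\begin{theo}\label{criterion} {\bf (Sufficient condition for the Kolmogorov
property)}

Let $F$ be a two-stream gas having a vacuum. Then $\tau^zF^t$ is a Kolmogorov
automorphism for all integers $|z|<t$. In particular, so is $F$.
\end{theo}

\begin{proof}
Put $k=t-z\ge1$ and $l=t+z\ge1$. The square of $\tau^zF^t$ acts separately on
the even and on the odd sites, and it is the direct product of two copies of
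$T=\theta_{k,l}$. By (a) and (c), it suffices to show that $\Pi(T)$ is
trivial. Write $G=G_{k,l}$.

Let $C\in\Pi(T)$. Then $T^{-1}C\in\Pi(T)$ too. By
Proposition~\ref{location}, there are Borel sets $D,D'\subset B^\zzf$ such that
$$C=\{Y_0\in D\},\qquad T^{-1}C=\{Y_0\circ T\in D\}=\{Y_0\in D'\}.$$
Let $V$ be the event that the rays $0,\ldots,k-1$ are vacant. By
Lemma~\ref{vacant}, $Y_0\circ T=G(Y_0)$ on $V$, and $V$ is independent of
$Y_0$. Therefore
$$0=P\big[V\cap\{Y_0\in D'\triangle G^{-1}D\}\big]
=\eps^k\,\beta^{\otimes\zzf}(D'\triangle G^{-1}D).$$
Hence the equality $T^{-1}C=\{Y_0\in G^{-1}D\}$ holds almost surely, and not
only on $V$.

The same reasoning applies to $T^{-1}C$, and by induction
$T^{-n}C=\{Y_0\in G^{-n}D\}$ for every $n\ge0$. So the mean entropy of
$\{D,D^c\}$ under $G$ equals that of $\{C,C^c\}$ under $T$, which is zero.
Since $G$ is isomorphic to a Bernoulli shift, $D$ has measure $0$ or $1$, and
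so has $C$.
\end{proof}

\section{Decay of correlations}

\subsection{Preliminaries}

All functions are real-valued. We first recall a standard variant of Bessel's
inequality.

\begin{lemm}\label{bessel} {\bf (Almost orthogonal families)}

Let $(e_j)$ be a finite family in a Hilbert space such that
$\sum_{j'}|\langle e_j,e_{j'}\rangle|\le M$ for every $j$. Then
$\sum_j\langle f,e_j\rangle^2\le M\|f\|^2$ for every $f$.
\end{lemm}

\begin{proof}
Put $c_j=\langle f,e_j\rangle$. Since $2|c_jc_{j'}|\le c_j^2+c_{j'}^2$, we have
$\|\sum_jc_je_j\|^2\le M\sum_jc_j^2$. It remains to apply the Cauchy--Schwarz
inequality to $\sum_jc_j^2=\langle f,\sum_jc_je_j\rangle$.
\end{proof}

The next lemma reduces the study of correlations to the field $\xi$.

\begin{lemm}\label{parity} {\bf (Separation of even and odd sites)}

Let $g_0,h_0$ be functions of the even sites and $g_1,h_1$ functions of the
odd sites, all bounded by $1$. Let $T=\tau^zF^t$ with $z$ and $t$ even. Then
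$$|\cov(g_0g_1,(h_0h_1)\circ T)|\le
|\cov(g_0,h_0\circ T)|+|\cov(g_1,h_1\circ T)|.$$
\end{lemm}

\begin{proof}
The pairs $(g_0,h_0\circ T)$ and $(g_1,h_1\circ T)$ are independent. So the
covariance on the left equals
$$\cov(g_0,h_0\circ T)\ \eef[g_1\,(h_1\circ T)]
+\eef[g_0]\,\eef[h_0]\ \cov(g_1,h_1\circ T).\qedhere$$
\end{proof}

A function of finitely many finite-valued coordinates is a finite linear
combination of such products. The other parities of $(z,t)$ are handled by
replacing $h$ with $h\circ F$, $h\circ\tau$ or $h\circ\tau F$. Finally, $\tau$
exchanges even and odd sites. It will therefore be enough to consider
functions of finitely many variables $\xi(u,v)$.

\subsection{Decay in quadratic mean}

Assume that the gas has a vacuum of probability $\eps$. Write
$T=\theta_{1,1}$ and $G=G_{1,1}$. Scalar products of functions on $B^\zzf$ are
taken in $L^2(\beta^{\otimes\zzf})$.

\begin{prop}\label{mean} {\bf (Comparison with the free motion)}

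Let $g\in L^2(\hc_0^-)$ and $h\in L^2(\hc_0^+)$. Define $\psi$ by
$\psi(Y_0)=\eef[h\mid Y_0]-\eef[h]$. For all integers $1\le J\le N$,
$$\frac1N\sum_{n=0}^{N-1}\cov(g,h\circ T^n)^2\le4\|g\|_2^2\,
\Big(\frac1J\sum_{|j|<J}|\langle\psi,\psi\circ G^j\rangle|
+\frac{J^2\,\|\psi\|_2^2}{\eps N}\Big).$$
\end{prop}

\begin{proof}
The variable $Z_n=Y_0\circ T^n$ generates the same $\sigma$-field as $Y_n$.
For $n\ge0$, $g$ is $\hc_n^-$-measurable, so Proposition~\ref{markov} provides
a function $\phi_n$ such that
$$g_n:=\eef[g\mid\hc_n^+]=\phi_n(Z_n).$$
We have $\|\phi_n\|_2\le\|g\|_2$. Since $h\circ T^n$ is $\hc_n^+$-measurable,
$$c_n:=\cov(g,h\circ T^n)=\langle\phi_n,\psi\rangle.$$

Put $d_n=\|\phi_{n+1}\circ G-\phi_n\|_2$. By Lemma~\ref{vacant} and
stationarity, the vacancy of the ray $n$ has probability $\eps$, is independent
of $Z_n$, and implies $Z_{n+1}=G(Z_n)$. Restricting the expectation to this
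event gives $\eps d_n^2\le\eef[(g_{n+1}-g_n)^2]$. As $(g_n)_{n\ge0}$ is a
reverse martingale, we obtain
\begin{equation}\label{energy}
\sum_{n\ge0}d_n^2\le\|g\|_2^2/\eps.
\end{equation}

For $0\le j<J$, we have
$c_{n+j}=\langle\phi_{n+j}\circ G^j,\psi\circ G^j\rangle$ and
$\|\phi_{n+j}\circ G^j-\phi_n\|_2\le d_n+\cdots+d_{n+j-1}$. Hence
$$c_{n+j}^2\le2\langle\phi_n,\psi\circ G^j\rangle^2
+2J\|\psi\|_2^2\sum_{i=0}^{J-1}d_{n+i}^2.$$
Summing over $j$ and using Lemma~\ref{bessel}, we get
$$\sum_{j=0}^{J-1}c_{n+j}^2\le
2\|g\|_2^2\sum_{|j|<J}|\langle\psi,\psi\circ G^j\rangle|
+2J^2\|\psi\|_2^2\sum_{i=0}^{J-1}d_{n+i}^2.$$
We add these inequalities over the multiples $n$ of $J$ in $[0,N)$, of which
there are at most $2N/J$, and conclude with (\ref{energy}).
\end{proof}

\subsection{Deletion of transparent rays}

Assume now that both streams have a transparent vacuum, with probabilities
$\eps,\eps'\in(0,1)$. Then $R$ is the identity outside
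$A^*\times B^*=(A\setminus\{o\})\times(B\setminus\{o'\})$. Its restriction to
$A^*\times B^*$ preserves the product of the conditional laws
$\alpha(\cdot\mid A^*)$ and $\beta(\cdot\mid B^*)$, so it defines another
two-stream gas. Let $\xi^*=(a^*,b^*)$ be the field of that gas.

Independently of $\xi^*$, take independent Bernoulli variables
$(\eta_u)_{u\ge0}$ and $(\eta'_v)_{v\ge0}$, with means $1-\eps$ and $1-\eps'$
respectively. We call them the marks. Set
$$K_u=\eta_0+\cdots+\eta_{u-1},\qquad K'_v=\eta'_0+\cdots+\eta'_{v-1}.$$

\begin{lemm}\label{deletion} {\bf (Reconstruction of the gas from the marks)}

On the quadrant $\{u\ge0,v\ge0\}$, the field $\xi$ has the same law as the
field defined by
$$a(u,v)=\begin{cases}a^*(K_u,K'_v)&\text{if }\eta_u=1,\\
o&\text{if }\eta_u=0,\end{cases}\qquad
b(u,v)=\begin{cases}b^*(K_u,K'_v)&\text{if }\eta'_v=1,\\
o'&\text{if }\eta'_v=0.\end{cases}$$
\end{lemm}

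\begin{proof}
The boundary values $a(u,0)$ and $b(0,v)$ of this field use distinct labels of
$\xi^*$ on a descending path. So they are independent, with laws $\alpha$ and
$\beta$, and we only have to verify (\ref{recursion}).

If $\eta_u=\eta'_v=1$, it is the relation satisfied by $\xi^*$ at
$(K_u,K'_v)$. If $\eta_u=0$, then $a(u,v+1)=a(u,v)=o$, and $b(u+1,v)=b(u,v)$
because $K_{u+1}=K_u$; this agrees with $R(o,b)=(o,b)$. The case $\eta'_v=0$
is symmetric.
\end{proof}

\begin{lemm}\label{unimodal} {\bf (A bound for two unimodal laws)}

Let $(p_j)$ and $(p'_j)$ be unimodal probabilities on $\zzf$. Then
$$\sum_{s\in\zzf}\ \max_{j+j'=s}p_jp'_{j'}\le
3\big(\max_jp_j+\max_jp'_j\big).$$
\end{lemm}

\begin{proof}
After translations, both laws have a mode at $0$. Let $e(s)$ be $s/2$ rounded
towards zero, and let $j+j'=s$. If $s\ge0$, one of $j,j'$ is at least
$e(s)\ge0$. If $s\le0$, one of them is at most $e(s)\le0$. In both cases,
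$$p_jp'_{j'}\le p_{e(s)}\,p'_0+p_0\,p'_{e(s)}.$$
The result follows, since $e$ takes each value at most three times.
\end{proof}

\begin{prop}\label{transparent} {\bf (Decay with two transparent vacua)}

Let $g,h$ be square integrable functions of $(\xi(u,v))_{0\le u,v<r}$. There
is a constant $C$, depending only on $\eps$ and $\eps'$, such that for
$m,n>r$,
$$\cov(g,h\circ\theta_{m,n})^2\le
\frac{C\,r\,\|g\|_2^2\,\|h\|_2^2}{\sqrt{\min(m,n)-r}}.$$
\end{prop}

\begin{proof}
We may assume that $\eef[h]=0$ and that $\xi$ is given by
Lemma~\ref{deletion}. Then $h\circ\theta_{m,n}$ is a function, not depending
on $(m,n)$, of the marks $(\eta_{m+i},\eta'_{n+i})_{0\le i<r}$ and of the
restriction of $\xi^*$ to the square $(K_m,K'_n)+[0,r)^2$. Average this
function over the $2r$ marks, and denote by $\bar h_{j,j'}$ the result,
evaluated on the square $(j,j')+[0,r)^2$ of $\xi^*$. The variables
$\bar h_{j,j'}$ are centred and have norm at most $\|h\|_2$.

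Let $\zeta=(\eta_i,\eta'_i)_{0\le i<r}$ and write $g=g_\zeta(\xi^*)$. For each
fixed value of $\zeta$, put
$$\gamma_\zeta(j,j')=\eef[g_\zeta(\xi^*)\,\bar h_{j,j'}],$$
the expectation bearing on $\xi^*$ only. The marks over which we averaged are
independent of $(\xi^*,\zeta,K_m,K'_n)$, and $\xi^*$ is independent of
$(\zeta,K_m,K'_n)$. Hence
\begin{equation}\label{representation}
\cov(g,h\circ\theta_{m,n})=\eef[\gamma_\zeta(K_m,K'_n)].
\end{equation}

If $d\ge r$, the left and lower boundaries of the squares of side $r$ with
lower left corners $(j,j')$ and $(j+d,j'-d)$ are edge-disjoint parts of one
descending path. By Lemma~\ref{paths} applied to $\xi^*$, the variables
$\bar h_{j,j'}$ and $\bar h_{j+d,j'-d}$ are then independent.
Lemma~\ref{bessel} gives, for every $s$,
$$\sum_{j,j'\ge0,\ j+j'=s}\gamma_\zeta(j,j')^2\le
(2r-1)\,\|g_\zeta\|_2^2\,\|h\|_2^2.$$

Given $\zeta$, the variables $K_m$ and $K'_n$ are independent. Their laws
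$(p_j)$ and $(p'_j)$ are translates of binomial laws with $m-r$ and $n-r$
trials. By Lemma~\ref{unimodal},
$$\eef[\gamma_\zeta(K_m,K'_n)^2\mid\zeta]\le
3(2r-1)\,\|g_\zeta\|_2^2\,\|h\|_2^2\,\big(\max_jp_j+\max_jp'_j\big).$$
The two maxima are $O((m-r)^{-1/2})$ and $O((n-r)^{-1/2})$, and the mean of
$\|g_\zeta\|_2^2$ over $\zeta$ is $\|g\|_2^2$. We conclude by applying the
Cauchy--Schwarz inequality to (\ref{representation}).
\end{proof}

For finite state spaces, transparency is obtained by grouping the rays.

\begin{coro}\label{finite} {\bf (Decay for finite state spaces)}

Assume that $A$ and $B$ are finite and that each stream has a vacuum of
probability in $(0,1)$, transparent or not. If $g$ and $h$ depend on finitely
many sites, there is a constant $C$ such that
$$|\cov(g,h\circ\tau^zF^t)|\le C\,(t-|z|)^{-1/4}
\quad\text{whenever }|z|<t.$$
\end{coro}

\begin{proof}
We have $\tau^zF^t=\theta_{m,n}$ with $m=(t-z)/2$ and $n=(t+z)/2$ when these
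are integers. By Lemma~\ref{parity} and the remarks following it, it suffices
to prove that
$$\cov(g,h\circ\theta_{m,n})=O(\min(m,n)^{-1/4})$$
for functions $g,h$ of finitely many $\xi(u,v)$. By stationarity, we may
assume that all these $(u,v)$ lie in the quadrant $\{u\ge0,v\ge0\}$.

Choose $q\ge1$ such that the permutations $S^q$ and $(S')^q$ are the identity,
and cut the plane into squares of side $q$. By (\ref{recursion}), the labels of
the upper and right sides of such a square are the image of those of its lower
and left sides under a bijection $\widehat R$ of $A^q\times B^q$. By
Lemma~\ref{paths}, $\widehat R$ preserves
$\alpha^{\otimes q}\otimes\beta^{\otimes q}$, and the grouped labels have the
law of the field of the two-stream gas with rule $\widehat R$. For this gas,
$(o,\ldots,o)$ and $(o',\ldots,o')$ are transparent vacua.

Write $(m,n)=(qM+i,qN+j)$ with $0\le i,j<q$. The function $g$ and the $q^2$
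functions $h\circ\theta_{i,j}$ depend on a fixed finite square of the grouped
field. Proposition~\ref{transparent} gives the desired bound when $\min(M,N)$
is large. The remaining cases are covered by increasing the constant.
\end{proof}

\section{Application to the HPP gas}

\subsection{Decomposition into two streams}

Let $I=\zzf$ for the plane and $I=\zzf/L\zzf$ for $\Lambda_L$. We locate the
site $(x_1,x_2)$ by $z=x_1+x_2\in\zzf$ and $i=x_1\in I$. In the coordinates
$(z,i)$, the velocities become
$$\ve=(1,1),\quad\vn=(1,0),\quad\vw=(-1,-1),\quad\vs=(-1,0),$$
and $\tau$ becomes the shift in $z$. Put
$$A=\{0,1\}^{I\times\{\ve,\vn\}},\qquad B=\{0,1\}^{I\times\{\vw,\vs\}},$$
so that the content of a diagonal is an element of $A\times B$. Let $o\in A$
and $o'\in B$ be the empty states. A Bernoulli equilibrium has the form
$\mu=(\alpha_0\otimes\beta)^{\otimes\zzf}$, where $\alpha_0$ and $\beta$ are
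product measures.

Let $R$ be the bijection of $A\times B$ which performs the collision at every
$i\in I$, and then moves the $\ve$-particles from $i$ to $i+1$ and the
$\vw$-particles from $i$ to $i-1$.

\begin{lemm}\label{hpp} {\bf (The HPP rule)}

The HPP evolution is the two-stream gas with rule $R$. This rule preserves
$\alpha_0\otimes\beta$ and $\delta_o\otimes\beta$, and it maps each of the
sets $\{o\}\times B$ and $A\times\{o'\}$ onto itself.
\end{lemm}

\begin{proof}
The first assertion follows from the form of the velocities. The collisions
preserve $\alpha_0\otimes\beta$ by (\ref{balance}), and so do the translations
in $i$.

A collision involves one particle of each stream. So there is none when $a=o$,
and $R(o,b)=(o,Sb)$, where $S$ merely translates the $\vw$-particles. This map
is a bijection of $B$ preserving $\beta$. The case $b=o'$ is symmetric.
\end{proof}

\subsection{The gas on a cylinder}

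\begin{proof}[Proof of Theorem~\ref{cylinder}]
Here $A$ and $B$ are finite, and
$$\alpha_0(\{o\})=(1-p_\ve)^L(1-p_\vn)^L,\qquad
\beta(\{o'\})=(1-p_\vw)^L(1-p_\vs)^L$$
belong to $(0,1)$. By Lemma~\ref{hpp}, both streams have a vacuum.
Theorem~\ref{criterion} gives the Kolmogorov property, and
Corollary~\ref{finite} gives the bound on correlations.

Finally, the event $\{a(0,0)=o\}$ is invariant under $\tau F$, and the event
$\{b(0,0)=o'\}$ is invariant under $\tau^{-1}F$. So $\tau^{\pm t}F^t$ is not
ergodic.
\end{proof}

The details of the collision rule played almost no role. Consider any gas in
an infinite pipe, each cross-section of which has a nonempty finite set $I_+$
of one-particle states of axial velocity $1$ and a nonempty finite set $I_-$
of states of axial velocity $-1$. Take $A=\{0,1\}^{I_+}$ and
$B=\{0,1\}^{I_-}$, and write $|a|$ and $|b|$ for the numbers of particles.

\begin{coro} {\bf (Gases conserving mass and axial momentum)}

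Let $R$ be any bijection of $A\times B$ conserving $|a|+|b|$ and $|a|-|b|$.
Let the states be occupied independently, with probability $p\in(0,1)$ in
$I_+$ and $p'\in(0,1)$ in $I_-$. Then all the conclusions of
Theorem~\ref{cylinder} hold.
\end{coro}

\begin{proof}
The rule conserves $|a|$ and $|b|$. So it preserves the product measure, and
the two empty states are vacua. The preceding proof applies without change.
\end{proof}

This covers, for instance, the gases with velocities $(\pm1,\pm1)$ between two
horizontal reflecting walls, and the gases with the $2d$ unit velocities in a
periodic pipe of $\zzf^d$ with axis $(1,\ldots,1)$, for every bijective
collision rule conserving mass and momentum.

\subsection{The gas in the plane}

In the plane, $\alpha_0(\{o\})=0$, and
$$\mu_\eps=(\alpha_\eps\otimes\beta)^{\otimes\zzf}\quad\text{with}\quad
\alpha_\eps=\eps\delta_o+(1-\eps)\alpha_0.$$

\begin{proof}[Proof of Theorem~\ref{plane}]
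Invariance under translations is clear from the construction of $\mu_\eps$. By
Lemma~\ref{hpp}, the rule $R$ preserves $\alpha_\eps\otimes\beta$, and $o$ is
a vacuum of probability $\eps$. So $F$ preserves $\mu_\eps$, and
Theorem~\ref{criterion} applies.

Every nonempty open set has positive measure for $\mu_\eps$. If $U$ and $U'$
are two such sets, then $\mu_\eps(U\cap F^{-t}U')$ tends to
$\mu_\eps(U)\mu_\eps(U')>0$. Hence $U\cap F^{-t}U'$ is nonempty for all large
$t$, which is topological mixing.
\end{proof}

To let $\eps$ tend to $0$ in Proposition~\ref{mean}, we need a uniform control
of the function $\psi$. Note that neither $G=G_{1,1}$ nor the law of $Y_0$
depends on $\eps$. We write $\eef_\eps$ for the expectation under $\mu_\eps$.

\begin{lemm}\label{uniform} {\bf (Uniformity in $\eps$)}

Let $h$ be a bounded Borel function of $(\xi(u,v))_{0\le u,v<r}$, and define
$\psi_\eps$ by $\psi_\eps(Y_0)=\eef_\eps[h\mid Y_0]-\eef_\eps[h]$. Then
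$$\rho(j):=\sup_{0<\eps<1}|\langle\psi_\eps,\psi_\eps\circ G^j\rangle|\to0
\quad\text{as }|j|\to+\infty.$$
\end{lemm}

\begin{proof}
For $D\subset\{0,\ldots,r-1\}$, let $V_D$ be the event that $D$ is the set of
vacant rays among $0,\ldots,r-1$. Fix $v_0\le0$. Given $V_D$, the variables
$b(0,v)$, $v\ge v_0$, and $a(u,v_0)$, $0\le u<r$, are independent. The former
have law $\beta$, and the latter have law $\delta_o$ if $u\in D$ and
$\alpha_0$ otherwise. They determine $h$ through (\ref{recursion}).

Since $v_0$ is arbitrary, the conditional law of $(Y_0,h)$ given $V_D$ does
not depend on $\eps$. Neither does the centred function $\chi_D$ defined by
$$\chi_D(Y_0)=\eef_\eps[h\mid Y_0,V_D]-\eef_\eps[h\mid V_D].$$
As $V_D$ is independent of $Y_0$ by Lemma~\ref{vacant}, we have
$\psi_\eps=\sum_D\mu_\eps(V_D)\,\chi_D$. Therefore
$$\rho(j)\le\max_{D,D'}|\langle\chi_D,\chi_{D'}\circ G^j\rangle|,$$
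and the right-hand side tends to $0$ because $G$ is mixing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{averages}]
By Lemma~\ref{parity} and the remarks following it, the first assertion
reduces to even times and to local functions $g,h$ of the even diagonals,
bounded by $1$. Recall that $F^2=\theta_{1,1}=T$.

Replace $g$ by $g\circ T^{-k}$ and $h$ by $h\circ T^k$, for a suitable fixed
$k$. This changes the averages by $O(1/t)$, and $t\to+\infty$ when
$\eps t\to+\infty$. We may thus assume that $g$ is $\hc_0^-$-measurable and
that $h$ is as in Lemma~\ref{uniform}. Proposition~\ref{mean} and the
Cauchy--Schwarz inequality give, for $1\le J\le N$,
$$\Big(\frac1N\sum_{n=0}^{N-1}|\cov_{\mu_\eps}(g,h\circ T^n)|\Big)^2
\le\frac4J\sum_{|j|<J}\rho(j)+\frac{4J^2}{\eps N}.$$
The first term on the right does not depend on $\eps$ and is small for large
$J$. Once $J$ is fixed, the second tends to $0$ as $\eps N\to+\infty$. This
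proves the first assertion.

Now let $h$ be any local function, depending on $r$ diagonals. By invariance
of $\mu_\eps$, the variance of $\frac1t\sum_{s<t}h\circ F^s$ is at most
$\frac2t\sum_{s<t}|\cov_{\mu_\eps}(h,h\circ F^s)|$. Its mean is
$\int h\,d\mu_\eps$, which differs from $\int h\,d\mu$ by at most
$2r\eps\|h\|_\infty$. The second assertion follows.
\end{proof}

\section{Comparison with earlier tools}

\subsection{Ergodicity along space-time directions}

Outside the light cone, local observables are eventually independent, so mixing
is immediate. Inside the cone, Ampelogiannis and Doyon~\cite{AD} prove
ergodicity along almost every space-time ray for general quantum lattice
models. An argument which ignores the interaction cannot reach a prescribed
direction, as the periodic rule $R(a,b)=(b,a)$ shows.

Croydon and Sasada~\cite{CS} study fields satisfying (\ref{recursion}) for
discrete systems of KdV and Toda type. They establish the Burke property and
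give conditions for ergodicity along the coordinate axes. In our setting these
axes are the two light-like directions. They are precisely where the gas on a
cylinder fails to be ergodic, while physical time is the diagonal direction.

Mixing in time is known for several classes of rules which force information
to escape. These include suitable permutive cellular
automata~\cite{Shereshevsky}, dual-unitary circuits~\cite{BKP}, and certain
automata with a linear structure~\cite{KR}. The HPP rule is not linear, and
its outgoing $\ve$-occupation is not a permutation of the incoming one: at a
site where $\vw$ is occupied and $\vn,\vs$ are empty, no $\ve$-particle
leaves, whether or not one has arrived. Theorem~\ref{criterion} uses the rule
on a single incoming state instead.

\subsection{Random displacements and moving invariants}

That the numbers of particles on the moving diagonals are conserved is well
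known; see~\cite{HQL} on the linear invariants of lattice gases. Such
invariants are usually regarded as spurious. Here they are the source of the
mixing, because they carry independent random information past the observer.

Mixing produced by a random displacement of the observer appears in the study
of hard rods~\cite{Sinai,AGL} and in Meilijson's theorem on skew
products~\cite{Meilijson}. Lemma~\ref{deletion} uses the same mechanism. In
those works, the structure being displaced is a free gas or a fixed scenery.
Here the gas $\xi^*$ is as complicated as the original one, and we use only its
independence along descending paths. The proof of Theorem~\ref{criterion}
needs no such representation, which is why it also applies in the plane, where
no block of vacant rays is transparent.

For a Bernoulli equilibrium in the plane, Propositions~\ref{markov}
and~\ref{location} remain valid. What is missing is an event of positive
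probability, independent of $Y_0$, on which the passage to the next ray is
explicit. Ergodicity in that case, which would correspond to $\eps=0$ in
Theorem~\ref{averages}, remains open.

\end{document}
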